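\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\di}{\mathsf d}
\newcommand{\de}{\,\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\Leb}{\mathscr L^n}
\newcommand{\Pc}{\mathscr P_c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sub-Riemannian manifolds do not satisfy $\cd(K,\infty)$ for any measure]{Sub-Riemannian manifolds do not satisfy the $\cd(K,\infty)$ condition for any measure of full support}
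\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete sub-Riemannian manifold which is not Riemannian is known to fail the $\cd(K,\infty)$ condition for smooth positive measures, and the $\cd(K,N)$ condition with $N<\infty$ for all measures of full support. We prove that it fails $\cd(K,\infty)$ for every Radon measure whose support has a singular point in its interior. This settles the case left open by Navarro and Pan. The main part of the proof does not need a scalar product, and it gives two further results for arbitrary norms. Almost-Finsler manifolds fail $\cd(K,\infty)$ for every measure whose density is locally bounded above and below. Sub-Finsler manifolds of constant rank smaller than the dimension fail $\cd(K,\infty)$ for every locally doubling measure, and hence fail $\cd(K,N)$, $N<\infty$, for every measure of full support.
\end{abstract}

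\maketitle
\tableofcontents

\section{Introduction}

The curvature-dimension condition $\cd(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{S1,S2} expresses a lower Ricci bound $K$ and an upper dimension bound $N$ through the convexity of an entropy along optimal transport. For fixed $K$, it is weakest when $N=\infty$. A series of works has shown that the condition is incompatible with sub-Riemannian geometry, as soon as there is a \emph{singular point}, that is, a point where the distribution is a proper subspace of the tangent space. Juillet treated the Heisenberg groups \cite{J09}, and then structures whose rank is everywhere smaller than the dimension \cite{J21}. Magnabosco and Rossi \cite{MR23} treated almost-Riemannian manifolds which are two-dimensional or strongly regular, for smooth positive measures and $N<\infty$. The best results so far are the following.

\begin{thm}[Rizzi--Stefani \cite{RS}, Navarro--Pan \cite{NP}]\label{thm:known}
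Let $M$ be a complete sub-Riemannian manifold with a singular point, and let $K\in\R$.
\begin{enumerate}[label=\roman*)]
\item If $\m$ is smooth and positive, then $(M,\di,\m)$ is not a $\cd(K,\infty)$ space.
\item If $\m$ is a Radon measure of full support and $N\in(1,\infty)$, then $(M,\di,\m)$ is not a $\cd(K,N)$ space.
\end{enumerate}
\end{thm}

The first statement is proved through the Bakry--\'Emery inequality and uses the regularity of $\m$. The second one rests on the splitting theorem, which fails for $N=\infty$. For this reason the case of a general measure with $N=\infty$ is left open in the introduction of \cite{NP}. Our main result settles it, and contains both parts of Theorem \ref{thm:known}.

\begin{thm}\label{thm:SR}
Let $M$ be a complete sub-Riemannian manifold, possibly of varying rank, and let $\m$ be a Radon measure on $M$. If the interior of $\supp\m$ contains a singular point, then $(M,\di,\m)$ does not satisfy the $\cd(K,\infty)$ condition for any $K\in\R$.
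\end{thm}

One cannot replace the interior of the support by the support. Indeed, the Grushin plane with the measure $\max\{x,0\}^\alpha\de x\de y$ is a $\cd(0,N)$ space for suitable $\alpha$ and $N$, see \cite{PW,RS,NP}.

Both proofs of Theorem \ref{thm:known} need a scalar product, and less is known in sub-Finsler geometry. The failure of $\cd(K,N)$ was obtained under regularity assumptions on the norm in \cite{MRsF}, and for all norms on the first Heisenberg group and on three-dimensional contact manifolds in \cite{BMRT,MRrev}. Very recently, Magnabosco and Rossi \cite{MR26} proved it for all non-abelian sub-Finsler Carnot groups, with a Haar measure and $N<\infty$. We deduce Theorem \ref{thm:SR} from the next result, which extends that theorem to $N=\infty$, to more general measures, and to structures of varying rank. Following \cite{MRrev}, we call a measure \emph{bounded near $p$} if, in a chart around $p$, it has a density lying between two positive constants.

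\begin{thm}\label{thm:SF}
Let $M$ be a complete sub-Finsler manifold of dimension $n$, with singular set $\Z$, and let $\m$ be a Radon measure on $M$. Assume that there is $p\in\Z$ for which one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $p$ is an interior point of $\Z$, and $\m$ is doubling near $p$;
\item near $p$ the structure is defined by a bundle of rank at most $n$, and $\m$ is bounded near $p$;
\item the norm at $p$ is strictly convex and of class $C^{1,1}$ away from the origin, and $\m$ is bounded near $p$.
\end{enumerate}
Then $(M,\di,\m)$ does not satisfy the $\cd(K,\infty)$ condition for any $K\in\R$.
\end{thm}

In i) and ii) the norm is arbitrary, and it only has to depend continuously on the point. Case ii) covers \emph{almost-Finsler} manifolds, which are obtained from the almost-Riemannian manifolds of \cite{MR23} by replacing the scalar product with a norm. Nothing is assumed on their singular set. Since $\cd(K,N)$ measures are locally doubling when $N<\infty$, case i) has the following consequence.

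\begin{cor}\label{cor:finite}
Let $M$ be a complete sub-Finsler manifold whose singular set has non-empty interior, for instance one of constant rank smaller than $\dim M$. Then no Radon measure of full support makes $M$ a $\cd(K,N)$ space with $K\in\R$ and $N\in(1,\infty)$.
\end{cor}

We do not settle the sub-Finsler problem in full. The cases outside Theorem \ref{thm:SF} are described in Remark \ref{rmk:open}.

\medskip

As in \cite{RS,NP}, we blow up at a singular point and study the straight lines of the nilpotent approximation. Rizzi and Stefani show that the Bakry--\'Emery inequality turns the flows along these lines into isometries, and we look for a substitute of this fact which survives for any norm. To this end we consider the convex set of controls that are optimal up to an error $\eta$, and we replace it by its John ellipsoid $w+E$. The ellipsoid $E$ defines an auxiliary sub-Riemannian distance. We prove that, under $\cd(0,\infty)$, the flow of $w$ distorts this distance at unit scale by a factor independent of $\eta$ (Proposition \ref{prop:distortion}). Letting $\eta\to0$ then gives a contradiction.

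The key step is a volume inequality (Proposition \ref{prop:volume}) in the spirit of the Alexandrov--Bakelman--Pucci estimates of \cite{Cab,Han}. We obtain it from a minimization problem of the type introduced in \cite{JKO}, so that neither regularity nor uniqueness of geodesics is needed. The final contradiction uses second-order properties of the dual norm. These are also central in \cite{MR26}, where they serve instead to build a limit transport problem. Our last step adapts the classical argument for the unrectifiability of the Heisenberg group \cite{Pan,AK}.

To pass from Theorem \ref{thm:SF} to Theorem \ref{thm:SR}, we show that a $\cd(K,\infty)$ measure on a sub-Riemannian manifold is bounded near each interior point of its support (Proposition \ref{prop:density}). This is an analogue of Borell's theorem on log-concave measures \cite{Bor}, and it is proved with Krener's construction from control theory \cite{Kre}.

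\section{Preliminaries}

Balls are closed, $|\cdot|$ is the Euclidean norm, and $e^{tX}$ is the flow of a vector field $X$.

\subsection{Sub-Finsler geometry}

Let $M$ be a connected smooth $n$-manifold without boundary. A \emph{sub-Finsler structure} consists of a smooth vector bundle over $M$, a continuous norm on its fibers, and a smooth bundle morphism into $TM$ which satisfies the H\"ormander condition. In a local trivialization of rank $k$, these data are vector fields $X_u$ depending linearly on $u\in\R^k$, and norms $\|\cdot\|_x$ on $\R^k$. We set
\[
\D_x=\{X_u(x)\mid u\in\R^k\},\qquad \Z=\{x\in M\mid \dim\D_x<n\},
\]
and call $\dim \D_x$ the \emph{rank} at $x$. A curve $\gamma$ has \emph{control} $u(\cdot)$ if $\dot\gamma=X_{u}(\gamma)$ almost everywhere. The distance $\di(x,y)$ is the infimum of $\int\|u\|_{\gamma}$ over such curves from $x$ to $y$. If $\di$ is complete, then it is proper and geodesic. The structure is \emph{sub-Riemannian} if the norms come from a smooth scalar product.

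\subsection{Smooth points}

The next theorem is used only in Section \ref{sec:SR}. See \cite{Agr} and, for structures of varying rank, \cite[Ch.\ 11]{ABB} and \cite{BR}.

\begin{thm}\label{thm:smooth}
Let $M$ be a complete sub-Riemannian manifold and let $x\in M$. There is an open dense set $\mathcal S_x\subset M\setminus\{x\}$ such that the following holds for each $y\in\mathcal S_x$. Every pair $(\tilde x,\tilde y)$ near $(x,y)$ is joined by a unique minimizing geodesic, of the form
\[
\gamma_{\tilde x,\tilde y}(s)=\exp_{\tilde x}\big(s\lambda(\tilde x,\tilde y)\big),\qquad s\in[0,1].
\]
The covector $\lambda(\tilde x,\tilde y)=-\frac12 d_{\tilde x}\di^2(\cdot,\tilde y)$ is smooth in $(\tilde x,\tilde y)$, and $\lambda(x,\cdot)$ is a local diffeomorphism at $y$.
\end{thm}

The initial velocity $\dot\gamma_{x,y}(0)$ is the image of $\lambda(x,y)$ under the linear surjection $T_x^*M\to\D_x$ defined by the metric.

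\subsection{Homogeneous structures}\label{sec:hom}

Give the coordinates of $\R^n$ positive integer weights, the largest being $s$, and let $\delta_\eps$ be the associated dilations. A \emph{homogeneous structure} is a sub-Finsler structure on $\R^n$ with a constant norm $\|\cdot\|$ on $\R^k$, such that $X_ux_i$ is a weighted homogeneous polynomial of degree one less than the weight of $x_i$. Its distance is complete. The fields $X_u$ generate a nilpotent Lie algebra of step $s$, whose elements are complete and divergence-free.

We write $x=(x',x'')$, where $x'\in\R^r$ collects the coordinates of weight one. We further split $x''=(x^{(2)},x^{(3)})$ into the coordinates of weight two and those of weight at least three; either group may be empty. Then
\begin{equation}\label{eq:PB}
X_ux'=Pu,\qquad X_ux^{(2)}=B(x',u),
\end{equation}
where $P\colon\R^k\to\R^r$ is linear and onto, and $B$ is bilinear. The rank is $r$ at the origin and at least $r$ everywhere. The weight-two component of $[X_u,X_v]$ is
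\[
\omega(u,v):=B(Pu,v)-B(Pv,u).
\]
If $r<n$, we let $j$ be the smallest weight larger than one. This is the least length of a bracket whose value at the origin is not in $\D_0$. In particular, $\omega\ne0$ if and only if $j=2$.

\begin{rmk}\label{rmk:quotient}
If $X_e\equiv0$ for all $e\in\ker P$, we may replace $\R^k$ by $\R^k/\ker P$ with the quotient norm. This does not change $\di$, and makes $P$ injective, so that $k=r$.
\end{rmk}

Let $E\subset\R^k$ be a centered ellipsoid, with norm $|\cdot|_E$ and orthonormal basis $e_1,\dots,e_k$. We denote by $\di_E$ the distance obtained by measuring controls with $|\cdot|_E$, and by $B_E$ its balls. The free Carnot group $\mathbb G$ of rank $k$ and step $s$ acts on $\R^n$ on the right through the flows of the $X_{e_i}$. The action preserves $\Leb$, and $B_E(p,R)=p\cdot B_{\mathbb G}(R)$, where $B_{\mathbb G}(R)$ is the Carnot--Carath\'eodory ball around the identity. Covering $B_{\mathbb G}(R)$ with right translates of $B_{\mathbb G}(\rho)$, we get
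\begin{equation}\label{eq:doubling}
\Leb(B_E(p,R))\le C\,(R/\rho)^{Q}\,\Leb(B_E(p,\rho)),\qquad 0<\rho\le R,
\end{equation}
where $C$ and $Q$ depend only on $k$ and $s$. In particular, $\Leb$ is doubling for $\di$.

Finally, let $p$ be a point of a complete sub-Finsler manifold. In privileged coordinates at $p$, the fields $\eps(\delta_{1/\eps})_*X_u$ converge as $\eps\to0$. Their limits and the norm $\|\cdot\|_p$ form a homogeneous structure, the \emph{nilpotent approximation} at $p$. Its invariant $r$ is the rank at $p$, and its invariant $j$ is the least length of a bracket whose value at $p$ is not in $\D_p$. The distances $\eps^{-1}\di(\delta_\eps\cdot,\delta_\eps\cdot)$ converge locally uniformly to the distance of the nilpotent approximation, and their balls of a given radius around $0$ are uniformly bounded. See \cite[Thms.\ 1.4 and 1.5]{ALN} and \cite[Secs.\ 3 and 4]{MRrev}.

\section{The curvature-dimension condition}

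\subsection{\texorpdfstring{$\cd(K,\infty)$}{CD(K,infinity)} spaces}

Let $(X,\di)$ be a proper geodesic space with a Radon measure $\m$. We set $\Ent(\mu)=\int\rho\log\rho\de\m$ if $\mu=\rho\m$, and $\Ent(\mu)=+\infty$ otherwise. Let $\Pc$ be the set of compactly supported probability measures of finite entropy. A measure $\mu_t$ is \emph{$t$-intermediate} between $\mu_0$ and $\mu_1$ if
\[
W_2(\mu_0,\mu_t)=tW_2(\mu_0,\mu_1),\qquad W_2(\mu_t,\mu_1)=(1-t)W_2(\mu_0,\mu_1).
\]
It is then concentrated on $Z_t(\supp\mu_0,\supp\mu_1)$, where $Z_t(A,A')$ is the set of points at time $t$ on minimizing geodesics from $A$ to $A'$.

\begin{defn}\label{def:CD}
The space $(X,\di,\m)$ satisfies $\cd(K,\infty)$ if, for all $\mu_0,\mu_1\in\Pc$ and $t\in(0,1)$, there is a $t$-intermediate measure $\mu_t$ with
\[
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\tfrac K2\,t(1-t)\,W_2^2(\mu_0,\mu_1).
\]
\end{defn}

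This property is implied by the definitions of \cite{S1,LV}, and it is all that we use. For $N<\infty$, the $\cd(K,N)$ condition implies it, and also implies that $\m$ is locally doubling on its support \cite{S2}. Here $\m$ is \emph{doubling near $p$} if $0<\m(B(x,2\rho))\le C\m(B(x,\rho))$ for all $x$ near $p$ and all small $\rho$.

Applying Definition \ref{def:CD} to the normalized restrictions of $\m$ to compact sets $A,A'$ of positive measure, we obtain the Brunn--Minkowski inequality
\begin{equation}\label{eq:BM}
\m(Z_t(A,A'))\ge e^{-|K|\diam(A\cup A')^2/8}\,\m(A)^{1-t}\,\m(A')^t.
\end{equation}

\subsection{Blow-up}

\begin{defn}
A \emph{model} is a homogeneous structure on $\R^n$ with a globally doubling Radon measure $\m$ of full support which satisfies $\cd(0,\infty)$. The model is \emph{bounded} if $C^{-1}\Leb\le\m\le C\Leb$ for some $C$.
\end{defn}

\begin{lem}\label{lem:blowup}
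Let $M$ be a complete sub-Finsler manifold such that $(M,\di,\m)$ satisfies $\cd(K,\infty)$. If $\m$ is doubling near $p$, then the nilpotent approximation at $p$ carries a measure which makes it a model. If $\m$ is bounded near $p$, the same holds with a bounded model.
\end{lem}

\begin{proof}
Normalize $(\delta_{1/\eps})_\#\m$ by the factor $\m(B(p,\eps))^{-1}$ in the first case, and by the Jacobian of $\delta_{1/\eps}$ in the second. The resulting measures $\m_\eps$ are locally uniformly finite, so a subsequence converges weakly. The limit $\widehat\m$ is doubling with full support in the first case, and comparable to $\Leb$ in the second.

The rescaled spaces satisfy $\cd(\eps^2K,\infty)$, and the usual stability argument \cite{S1,LV} applies. Namely, if $\mu_i=\rho_i\widehat\m$ with $\rho_i$ continuous and compactly supported, the normalizations of $\rho_i\m_\eps$ converge to $\mu_i$ together with their entropies. Their intermediate measures stay in a fixed compact set, and the entropy is jointly lower semicontinuous in its two arguments. This gives the inequality of Definition \ref{def:CD}, with $K=0$, for such $\mu_i$. General $\mu_i\in\Pc$ are reached by approximating their densities in the same way.
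\end{proof}

\section{A general strategy for disproving the \texorpdfstring{$\cd$}{CD} condition}

Throughout this section $(\R^n,\di,\m)$ is a model.

\subsection{The excess of a control}

For $\xi\in\R^r$, let
\[
H(\xi)=\max_{u\in\R^k}\big(\langle\xi,Pu\rangle-\tfrac12\|u\|^2\big).
\]
Since $P$ is onto, $H$ is half the square of a norm. Fix $\xi\neq0$ and define the \emph{excess} and its sublevel sets by
\[
F(u)=\tfrac12\|u\|^2-\langle\xi,Pu\rangle+H(\xi)\ge0,\qquad U_\eta=\{F\le\eta\},\quad \eta\ge 0.
\]
The sets $U_\eta$ are non-empty, compact and convex, and $PU_0\subset\partial H(\xi)$. By \eqref{eq:PB},
\begin{equation}\label{eq:cost}
c_t(x,y):=\frac{\di(x,y)^2}{2t}-\langle\xi,y'-x'\rangle+tH(\xi)=\min\int_0^tF(u(\sigma))\de\sigma\ge0,
\end{equation}
where the minimum is over the controls steering $x$ to $y$ in time $t$. It is attained along minimizing geodesics of constant speed.

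Let $\mathcal C_t(\mu,\nu)\ge0$ be the optimal transport cost associated with $c_t$. It differs from $W_2^2(\mu,\nu)/2t$ by a constant and by terms which are linear in the marginals. Hence the optimal plans are those of $W_2$, and
\begin{equation}\label{eq:additive}
\mathcal C_{T}(\mu,\nu)\le \mathcal C_t(\mu,\tilde\mu)+\mathcal C_{T-t}(\tilde\mu,\nu),\qquad 0<t<T,
\end{equation}
with equality if $\tilde\mu$ is $(t/T)$-intermediate between $\mu$ and $\nu$.

\subsection{Transport with zero excess}

\begin{lem}\label{lem:back}
For every $\mu\in\Pc$ and $t>0$, there is $\tilde\mu\in\Pc$ with $\mathcal C_t(\tilde\mu,\mu)=0$ and $\Ent(\tilde\mu)\le\Ent(\mu)$.
\end{lem}

\begin{proof}
Fix $v\in U_0$ and let $T$ be large. Let $\nu_T$ be the average, with respect to $\mathrm d\mu(x)$, of the normalized restrictions of $\m$ to the balls $B(e^{-TX_v}(x),1/T)$. If $y$ belongs to such a ball, then $\di(y,x)\le T\|v\|+1/T$, and so $c_T(y,x)\le TF(v)+C/T=C/T$. Thus $\mathcal C_T(\nu_T,\mu)\le C/T$. By the doubling property, these balls have measure at least $T^{-C}$. Hence $\Ent(\nu_T)\le C\log T$, by Jensen's inequality.

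Let $\mu^T$ be a $(1-t/T)$-intermediate measure between $\nu_T$ and $\mu$, as in Definition \ref{def:CD}. By the equality case of \eqref{eq:additive} and by $\cd(0,\infty)$,
\[
\mathcal C_t(\mu^T,\mu)\le \frac CT,\qquad \Ent(\mu^T)\le\Big(1-\frac tT\Big)\Ent(\mu)+\frac{Ct\log T}{T}.
\]
The measures $\mu^T$ are supported within distance $Ct$ of $\supp\mu$. Any weak limit point as $T\to\infty$ has the required properties.
\end{proof}

\begin{cor}\label{cor:leb}
If $P$ is injective, then $\m$ is a multiple of $\Leb$.
\end{cor}

\begin{proof}
Let $H$ be differentiable at $\xi$, so that $U_0=\{v\}$ with $Pv=\nabla H(\xi)$. Then the measure $\tilde\mu$ of Lemma \ref{lem:back} is $(e^{-tX_v})_\#\mu$. Taking for $\mu$ the normalized restriction of $\m$ to a compact set $A$, we find $\m(e^{-tX_v}(A))\ge\m(A)$ for $t>0$. The same holds for $-\xi$ and $-v$, so the flow of $X_v$ preserves $\m$.

These vectors $v$ span $\R^k$, because $H$ is not constant in any direction. Hence $\int Yf\de\m=0$ for all $f\in C_c^\infty$ and all $Y$ in the Lie algebra generated by the $X_u$. Locally we can write $\partial_i=\sum_l a_lY_l$ with such fields $Y_l$. They are divergence-free, so $\sum_lY_la_l=0$ and $\partial_if=\sum_lY_l(a_lf)$. Thus all the distributional derivatives of $\m$ vanish.
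\end{proof}

\subsection{A volume inequality}

Let $\eta\in(0,1]$. By John's theorem there are $w\in\R^k$ and a centered ellipsoid $E$, depending on $\xi$ and $\eta$, such that
\begin{equation}\label{eq:john}
w+E\subset U_\eta\subset w+kE.
\end{equation}
If $F(u)>\eta$ and $v\in U_0$, then $v+\frac{\eta}{F(u)}(u-v)\in U_\eta$ by convexity, and so $|u-v|_E\le 2kF(u)/\eta$. Together with \eqref{eq:john}, this gives
\begin{equation}\label{eq:gauge}
|u-w|_E\le k+2kF(u)/\eta,\qquad\forall\,u\in\R^k.
\end{equation}

\begin{prop}\label{prop:volume}
Let $p\in\R^n$. Let $A\subset B_E(p,1)$ and $Y\subset\R^n$ be compact sets of positive measure such that $c_1\le\eta$ on $A\times Y$. Then
\[
\m(A)\,\m(Y)\le e^7\Big(\int e^{-\di_E(p,x)/8k}\de\m(x)\Big)^2.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a smooth potential.} Fix $R>1$ and let $V_R=\min\{\di_E(p,\cdot),R\}/4k$. This function is continuous, it is constant outside a compact set, and $|X_eV_R|\le|e|_E/4k$ in the sense of distributions. Let $\varrho_\eps$ be a standard mollifier. The Friedrichs commutator $X_e(V_R*\varrho_\eps)-(X_eV_R)*\varrho_\eps$ tends to zero uniformly. Indeed, it is obtained by integrating $V_R$ against a kernel with zero mean and locally bounded $L^1$ norm, supported in a ball of radius $\eps$. We thus obtain a smooth function $V\ge0$, constant outside a compact set, such that
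\[
|V-V_R|\le1,\qquad |X_eV|\le|e|_E/2k\quad\forall\,e\in\R^k.
\]
By \eqref{eq:gauge}, $|X_uV-X_wV|\le\frac12+F(u)/\eta$. Let $L$ be a $\di$-Lipschitz constant for $X_wV$. Integrating along a geodesic which realizes \eqref{eq:cost}, we get
\begin{equation}\label{eq:V}
\big|V(y)-V(x)-tX_wV(y)\big|\le\frac t2+\frac{c_t(x,y)}{\eta}+Lt\,\di(x,y).
\end{equation}

\emph{Step 2: a functional.} Let $\nu$ be the normalized restriction of $\m$ to $Y$, and define
\[
J(\mu)=\frac1\eta\,\mathcal C_1(\mu,\nu)+\int V\de\mu+\Ent(\mu),\qquad\mu\in\Pc.
\]
Testing with the normalized restriction of $\m$ to $A$, we see that
\begin{equation}\label{eq:upper}
\inf J\le3-\log\m(A).
\end{equation}
Set $g(x)=\min_{y\in Y}c_1(x,y)\ge 0$ and $\Psi=\frac12(V+g/\eta)$. Since $g$ grows quadratically and $\m$ is doubling, $I:=\int e^{-\Psi}\de\m$ is finite. We have $\mathcal C_1(\mu,\nu)\ge\int g\de\mu$, and Jensen's inequality gives $\int\Psi\de\mu+\Ent(\mu)\ge-\log I$. Therefore
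\begin{equation}\label{eq:lower}
J(\mu)\ge\frac{\mathcal C_1(\mu,\nu)}{2\eta}-\log I,\qquad J(\mu)\ge-\Ent(\mu)-2\log I.
\end{equation}
By the first inequality, $\inf J$ is finite and $W_2(\cdot,\nu)$ is bounded on the sublevel sets of $J$.

\emph{Step 3: a variation.} Let $t\in(0,1)$ and choose $\mu\in\Pc$ with $J(\mu)\le\inf J+t^2$. Let $\mu_t$ be a $t$-intermediate measure between $\mu$ and $\nu$, as in Definition \ref{def:CD}. By Lemma \ref{lem:back}, there is $\tilde\mu\in\Pc$ with $\mathcal C_t(\tilde\mu,\mu_t)=0$ and
\begin{equation}\label{eq:var1}
\Ent(\tilde\mu)\le\Ent(\mu_t)\le\Ent(\mu)+t\big(\Ent(\nu)-\Ent(\mu)\big).
\end{equation}
Using \eqref{eq:additive} and then its equality case, we find
\begin{equation}\label{eq:var2}
\mathcal C_1(\tilde\mu,\nu)\le \mathcal C_{1-t}(\mu_t,\nu)=\mathcal C_1(\mu,\nu)-\mathcal C_t(\mu,\mu_t).
\end{equation}
Moreover, $W_2(\mu,\mu_t)=tW_2(\mu,\nu)$ and $W_2(\tilde\mu,\mu_t)\le t\max_{v\in U_0}\|v\|$. Both are $O(t)$, uniformly in the choice of $\mu$. We now integrate \eqref{eq:V} against an optimal plan from $\mu$ to $\mu_t$, and against one from $\tilde\mu$ to $\mu_t$. On subtracting, the term $t\int X_wV\de\mu_t$ cancels and we get
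\begin{equation}\label{eq:var3}
\int V\de\tilde\mu-\int V\de\mu\le t+\frac{\mathcal C_t(\mu,\mu_t)}\eta+O(t^2).
\end{equation}
The inequalities \eqref{eq:var1}, \eqref{eq:var2} and \eqref{eq:var3} add up to
\[
-t^2\le J(\tilde\mu)-J(\mu)\le t\big(1+\Ent(\nu)-\Ent(\mu)\big)+O(t^2).
\]
For small $t$, it follows that $\Ent(\mu)\le\Ent(\nu)+2=2-\log\m(Y)$.

\emph{Step 4: conclusion.} For this $\mu$, \eqref{eq:upper} and the second inequality in \eqref{eq:lower} give
\[
\log\m(Y)-2-2\log I\le J(\mu)\le4-\log\m(A).
\]
Hence
\[
\m(A)\m(Y)\le e^6I^2\le e^7\Big(\int e^{-V_R/2-g/2\eta}\de\m\Big)^2.
\]
We let $R\to\infty$ by dominated convergence, and then use $g\ge0$.
\end{proof}

\subsection{Distortion of the flow}

For $w,e\in\R^k$, set
\[
\Gamma_w(e)=e^{-X_w}\circ e^{X_e}\circ e^{X_w}(0).
\]

\begin{prop}\label{prop:distortion}
For every bounded model there is a constant $C$, independent of $\xi$ and $\eta$, such that for $w,E$ as in \eqref{eq:john}
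\[
\di_E(0,\Gamma_w(e))\le C,\qquad\forall\,e\in E.
\]
\end{prop}

\begin{proof}
Let $\mathbb F$ be the free Carnot group of step $s$ with generators $W,E_1,\dots,E_k$. It acts on $\R^n$ on the right, preserving $\Leb$, through the flows of $X_w,X_{e_1},\dots,X_{e_k}$. Let $\tau\colon\mathbb F\to\R$ be the homomorphism with $d\tau(W)=1$ and $d\tau(E_i)=0$. Its kernel $\mathbb K$ contains the group $\mathbb G$ generated by the $E_i$.

Let $\mathcal R$ be the semigroup generated by the elements $\exp(t(W+\sum_ia_iE_i))$, with $t\ge0$ and $|a|\le1$. If $h\in\mathcal R$ and $\tau(h)=1$, then $x$ is steered to $x\cdot h$ in time one by a control with values in $w+E\subset U_\eta$. Hence
\begin{equation}\label{eq:reach}
c_1(x,x\cdot h)\le\eta.
\end{equation}
Krener's theorem \cite{Kre} states that the attainable sets of a bracket-generating family of vector fields have non-empty interior. Thus $\mathcal R$ has an interior point $h_0$. Since $\mathcal R$ is invariant under dilations, we may assume $\tau(h_0)=1$. Choose a compact symmetric neighborhood $\mathcal O$ of the identity in $\mathbb K$ with $\mathcal O^2h_0\subset\mathcal R$, and $\rho\in(0,1]$ with $B_{\mathbb G}(\rho)\subset\mathcal O$. These choices depend only on $k$ and $s$.

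Given $p\in\R^n$, let $A=B_E(p,\rho)\subset p\cdot\mathcal O$ and $Y=p\cdot\mathcal Oh_0$. By \eqref{eq:reach}, $c_1\le\eta$ on $A\times Y$. By \eqref{eq:doubling}, the integral in Proposition \ref{prop:volume} is at most $C\Leb(A)$. That proposition therefore yields
\[
\Leb(p\cdot\mathcal O)=\Leb(Y)\le C\Leb(A)\le C\Leb(B_E(p,1)).
\]
Every compact set $\mathcal K\subset\mathbb K$ is covered by finitely many right translates of $\mathcal O$, so
\begin{equation}\label{eq:orbit}
\Leb(p\cdot\mathcal K)\le C_{\mathcal K}\,\Leb(B_E(p,1)),\qquad\forall\,p\in\R^n.
\end{equation}

Now fix a compact symmetric set $\mathcal K\subset\mathbb K$ containing $B_{\mathbb G}(1)$ and all the elements $\exp(W)\exp(\sum_ia_iE_i)\exp(-W)$ with $|a|\le1$. For $e\in E$, the path $\sigma\mapsto\Gamma_w(\sigma e)$, $\sigma\in[0,1]$, starts at $0$ and lies in $0\cdot\mathcal K$. Suppose that $\di_E(0,\Gamma_w(e))\ge3\ell$ for an integer $\ell$. Then the path contains points $p_1,\dots,p_\ell$ with $\di_E(0,p_i)=3i$. The balls $B_E(p_i,1)$ are disjoint and contained in $0\cdot\mathcal K^2$. Since $0\cdot\mathcal K^2\subset p_i\cdot\mathcal K^3$, by \eqref{eq:orbit} each of them has volume at least $\Leb(0\cdot\mathcal K^2)/C_{\mathcal K^3}$. Hence $\ell\le C_{\mathcal K^3}$.
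\end{proof}

\section{Sub-Finsler manifolds do not satisfy \texorpdfstring{$\cd$}{CD}}

Fix $n$. Let $\mathcal M$ be the class of bounded models on $\R^n$ with $r<n$, for which either $k\le n$, or the norm is strictly convex and $C^{1,1}$ away from the origin. We are going to show that $\mathcal M$ is empty.

\subsection{A normal form}

\begin{lem}\label{lem:normal}
If $\mathcal M$ is not empty, then it contains a model which satisfies one of the following, for some proper linear subspace $\Sigma\subset\R^r$:
\begin{enumerate}[label=\rm(\alph*)]
\item $P$ is injective, and $\omega(u,\cdot)\neq0$ whenever $Pu\notin\Sigma$;
\item $\D_x=\R^n$ whenever $x'\notin\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the models in $\mathcal M$ with the largest $r$, choose one with the smallest $j$. By Lemma \ref{lem:blowup}, its nilpotent approximation at any singular point gives another element of $\mathcal M$. Hence the rank at every point is $r$ or $n$. Moreover, at a point $x$ of rank $r$, all brackets of length less than $j$ take values in $\D_x$, and $\D_x$ contains no non-zero vector with vanishing $x'$-component.

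Let $z$ be a coordinate of weight $j$. Then $X_uz=\beta_u(x')$, where $\beta_u$ is a homogeneous polynomial of degree $j-1$. Set
\[
\Sigma=\{y\in\R^r\mid\beta_e(y)=0\ \text{ for all }e\in\ker P\}.
\]
If $x'\notin\Sigma$, then $X_e(x)\ne0$ for some $e\in\ker P$, so the rank at $x$ is $n$. If $x'\in\Sigma$, then $\partial_z\notin\D_x$, so the rank is $r$.

Let $y\in\Sigma$, $e\in\ker P$ and $i\le j-2$. The bracket $[X_{u_1},\dots,[X_{u_i},X_e]\dots]$ has vanishing $x'$-component, and its $z$-component is $\partial_{Pu_1}\cdots\partial_{Pu_i}\beta_e$. Its value at $(y,0)$ belongs to the distribution, and is therefore zero. So all derivatives of $\beta_e$ of order less than $j-1$ vanish at $y$, which means that $\beta_e(y+\cdot)=\beta_e$. It follows that the cone $\Sigma$ is a linear subspace. If it is proper, (b) holds.

Otherwise the rank is $r$ everywhere, and $X_e\equiv0$ for $e\in\ker P$. By Remark \ref{rmk:quotient} we may assume that $P$ is injective, and the model stays in $\mathcal M$. The distribution is not involutive, so $j=2$ by minimality. Thus $\omega\ne0$, and (a) holds if we redefine $\Sigma=\{Pu\mid\omega(u,\cdot)=0\}$.
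\end{proof}

\subsection{Estimates in coordinates}

Consider a bounded model and fix $\xi\neq 0$. From now on, constants may depend on $\xi$ but not on $\eta$. For $w,E$ as in \eqref{eq:john}, define
\[
a=\max_{e\in E}|Pe|,\qquad b=\max_{e\in E}|e|,\qquad \omega_E=\max_{e,f\in E}|\omega(e,f)|.
\]
Note that $a\le Cb\le C$. Uniformly for bounded $w$ and $e$, we have
\begin{equation}\label{eq:Lambda}
\Gamma_w(e)=\Lambda_we+O(|e|^2),\qquad\text{where}\quad\Lambda_we=(e^{-X_w})_*\big(X_e(e^{X_w}(0))\big).
\end{equation}
The linear map $\Lambda_w\colon\R^k\to\R^n$ depends continuously on $w$. Its rank is the rank of the distribution at $e^{X_w}(0)$, a point with $x'=Pw$. Integrating \eqref{eq:PB} along the three arcs which define $\Gamma_w(e)$, we find
\begin{equation}\label{eq:Gamma}
\Gamma_w(e)'=Pe,\qquad\Gamma_w(e)^{(2)}=\omega(w,e)+\tfrac12B(Pe,e).
\end{equation}

\begin{lem}\label{lem:est}
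For all $e\in E$,
\[
|\Gamma_w(e)|\le Ca,\qquad|\Gamma_w(e)''|\le Cab,\qquad|\Gamma_w(e)^{(3)}|\le Cab^2,\qquad|\omega(w,e)|\le C\omega_E.
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:distortion}, the origin is steered to $\Gamma_w(e)$ in time one by a control $f(\cdot)$ with $|f|_E\le C$. Along this curve $|x'|\le Ca$ and $|x^{(2)}|\le Cab$, by \eqref{eq:PB}. If $x_i$ has weight at least three, every monomial of $X_fx_i$ contains a coordinate of $x''$ or two coordinates of $x'$, and its coefficient is $O(b)$. By induction on the weight, $|x_i|\le Cab^2$. This proves the first three bounds.

Let $\bar f=\int_0^1f$, so that $P\bar f=Pe$. By \eqref{eq:PB},
\[
\Gamma_w(e)^{(2)}=\iint_{\sigma<t}B(Pf(\sigma),f(t))\de\sigma\de t=\tfrac12B(Pe,\bar f)+\tfrac12\iint_{\sigma<t}\omega(f(\sigma),f(t))\de\sigma\de t.
\]
Since $\bar f-e\in\ker P$, we have $B(Pe,\bar f-e)=\omega(e,\bar f)$. Comparing with \eqref{eq:Gamma} gives
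\[
2\omega(w,e)=\omega(e,\bar f)+\iint_{\sigma<t}\omega(f(\sigma),f(t))\de\sigma\de t,
\]
and the last bound follows.
\end{proof}

By Alexandrov's theorem \cite[Thm.\ 14.25]{Vil}, at almost every $\xi$ the function $H$ has a second-order Taylor expansion, with a Hessian $S$, and $\partial H(\xi+\zeta)=\nabla H(\xi)+S\zeta+o(|\zeta|)$. We then say that $H$ is \emph{twice differentiable} at $\xi$.

\begin{lem}\label{lem:alex}
Let $H$ be twice differentiable at $\xi$. As $\eta\to0$, uniformly in $u\in U_\eta$,
\[
Pu=\nabla H(\xi)+S\zeta+o(\sqrt\eta)\qquad\text{for some }\zeta\text{ with }|\zeta|\le C\sqrt\eta.
\]
In particular, $a\le C\sqrt\eta$.
\end{lem}

\begin{proof}
By the definition of $H$, we have $H(\xi+\zeta)\ge H(\xi)-F(u)+\langle\zeta,Pu\rangle$ for all $\zeta$. Hence
\[
\langle\zeta,Pu-\nabla H(\xi)\rangle\le\eta+\tfrac12\langle S\zeta,\zeta\rangle+o(|\zeta|^2).
\]
Taking $|\zeta|=\sqrt\eta$, we get $|Pu-\nabla H(\xi)|\le C\sqrt\eta$. Taking $\zeta\in\ker S$ with $|\zeta|=R\sqrt\eta$, we see that the component of $Pu-\nabla H(\xi)$ in $\ker S$ is at most $(1/R+o(1))\sqrt\eta$, for every $R>0$. The remaining component lies in the range of the symmetric matrix $S$.
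\end{proof}

\subsection{Contradicting the \texorpdfstring{$\cd$}{CD} condition}

\begin{thm}\label{thm:empty}
The class $\mathcal M$ is empty.
\end{thm}

\begin{proof}
Otherwise, take a model as in Lemma \ref{lem:normal}. Let $\mathcal G$ be the set of $\xi\ne0$ at which $H$ is twice differentiable and $\nabla H(\xi)\notin\Sigma$. This set has positive measure, for otherwise $H$ would be constant in the directions orthogonal to $\Sigma$. For $\xi\in\mathcal G$ we have $a\le C\sqrt\eta$, and $Pv=\nabla H(\xi)\notin\Sigma$ for all $v\in U_0$. The distance of $w$ from $U_0$ tends to zero with $\eta$. We will also use the inclusions $2E\subset U_\eta-U_\eta\subset2kE$, which follow from \eqref{eq:john}.

\medskip
\emph{The case $k>n$.} Here (b) holds, and the norm is strictly convex and $C^{1,1}$. Fix $\xi\in\mathcal G$. By strict convexity, $U_0=\{v\}$ and $b\to0$ as $\eta\to0$. Since $v\neq0$, we have $F(u)\le C|u-v|^2$ near $v$. Hence $E$ contains a Euclidean ball of radius $c\sqrt\eta$ around $0$, for some $c>0$. For a unit vector $e$, Lemma \ref{lem:est} and \eqref{eq:Lambda} give
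\[
c\sqrt\eta\,|(\Lambda_we)''|\le Cab+O(\eta)=o(\sqrt\eta).
\]
So $(\Lambda_ve)''=0$ for all $e$. This is impossible, because $\Lambda_v$ is onto by (b), and $r<n$.

\medskip
\emph{The case $k\le n$.} We proceed in four steps.

\emph{Step 1: the size of $U_\eta$.} Let $\xi\in\mathcal G$ and $v\in U_0$. Then $\Lambda_v$ is injective. In case (a) this holds because $P$ is injective, and in case (b) because $\Lambda_v$ is onto and $k\le n$. By \eqref{eq:Lambda} and the compactness of $U_0$, there is $c>0$ such that $|\Gamma_w(e)|\ge c|e|$ whenever $|e|\le c$ and $\eta$ is small. Choosing $e$ along the longest axis of $E$, we deduce from Lemma \ref{lem:est} that $\min\{b,c\}\le Ca$. Hence $b\le C\sqrt\eta$ for small $\eta$, and $U_0$ is a single point $v=v(\xi)$. It follows that $\omega_E\le C\eta$, so the last bound of Lemma \ref{lem:est} and \eqref{eq:john} give
\begin{equation}\label{eq:omega}
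|\omega(u_1,u_2)|\le C\eta,\qquad\forall\,u_1,u_2\in U_\eta.
\end{equation}

\emph{Step 2: non-degeneracy.} Since $F$ is locally Lipschitz, $E$ contains a Euclidean ball of radius $c\eta$ around $0$. For a unit vector $e$, Lemma \ref{lem:est} and \eqref{eq:Lambda} give
\[
c\eta\,|(\Lambda_we)^{(3)}|\le C\eta^{3/2}+O(\eta^2).
\]
Thus $(\Lambda_ve)^{(3)}=0$. By \eqref{eq:Gamma} and the injectivity of $\Lambda_v$, the map
\[
T\colon e\mapsto(Pe,\omega(v,e))
\]
is injective. Moreover,
\begin{equation}\label{eq:nonzero}
\omega(v,\cdot)\neq0.
\end{equation}
In case (a) this is part of the normal form. In case (b) it follows from the injectivity of $T$, as $k=n>r$.

\emph{Step 3: choice of $\xi$.} For an integer $L$, let $\mathcal G_L$ be the set of $\xi\in\mathcal G$ such that \eqref{eq:omega} holds with $C=L$ for all $\eta\le1/L$, and
\[
H(\xi+\zeta)-H(\xi)-\langle\zeta,\nabla H(\xi)\rangle\le L|\zeta|^2\qquad\text{for }|\zeta|\le1/L.
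\]
These sets cover $\mathcal G$, so one of them is not negligible, and we fix it. Let $\xi_1,\xi_2\in\mathcal G_L$ with $|\xi_1-\xi_2|\le1/L$. The excess of $v(\xi_2)$ relative to $\xi_1$ is
\begin{equation}\label{eq:near}
H(\xi_1)-H(\xi_2)-\langle\xi_1-\xi_2,\nabla H(\xi_2)\rangle\le L|\xi_1-\xi_2|^2.
\end{equation}
Therefore \eqref{eq:omega}, applied at $\xi_1$, gives
\begin{equation}\label{eq:legendre}
|\omega(v(\xi_1),v(\xi_2))|\le L^2|\xi_1-\xi_2|^2.
\end{equation}
Fix $\xi\in\mathcal G_L$ which is a Lebesgue density point of the closure of $\mathcal G_L$. Then $\xi+\zeta$ is at distance $o(|\zeta|)$ from $\mathcal G_L$ as $\zeta\to0$.

Write $v=v(\xi)$, let $T^{-1}$ be a linear left inverse of $T$, and set $\Theta\zeta=T^{-1}(S\zeta,0)$. For $u\in U_\eta$, \eqref{eq:omega} gives $u-v=T^{-1}(Pu-\nabla H(\xi),0)+O(\eta)$. Combining this with Lemma \ref{lem:alex}, we obtain, uniformly in $u\in U_\eta$,
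\begin{equation}\label{eq:range}
u-v=\Theta\zeta+o(\sqrt\eta)\qquad\text{for some }\zeta\text{ with }|\zeta|\le C\sqrt\eta.
\end{equation}
By \eqref{eq:near}, the formula for $u-v$ also applies to $u=v(\xi+\zeta)$ with $\eta=L|\zeta|^2$. This gives
\begin{equation}\label{eq:diff}
v(\xi+\zeta)-v=\Theta\zeta+o(|\zeta|)\qquad\text{for }\xi+\zeta\in\mathcal G_L.
\end{equation}

\emph{Step 4: the range of $\Theta$ is isotropic.} Fix $\zeta_1,\zeta_2\in\R^r$ and an integer $\ell$. Divide each side of the triangle with vertices $0,\zeta_1,\zeta_2$ into $\ell$ equal parts. We get consecutive points $\theta_0,\dots,\theta_{3\ell}=\theta_0$. For $\eps\to0$, choose $\xi_i\in\mathcal G_L$ with $\xi_i=\xi+\eps\theta_i+o(\eps)$ and $\xi_{3\ell}=\xi_0$, and put $v_i=v(\xi_i)$. Since the polygon is closed and $\omega$ is skew-symmetric, \eqref{eq:diff} yields
\[
\sum_{i=0}^{3\ell-1}\omega(v_i,v_{i+1})=\sum_{i=0}^{3\ell-1}\omega(v_i-v,v_{i+1}-v)=\eps^2\omega(\Theta\zeta_1,\Theta\zeta_2)+o(\eps^2).
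\]
By \eqref{eq:legendre}, the left-hand side has norm at most $C\eps^2/\ell+o(\eps^2)$, with $C$ independent of $\ell$. Letting $\eps\to0$ and then $\ell\to\infty$, we conclude that $\omega(\Theta\zeta_1,\Theta\zeta_2)=0$.

Since $2E\subset U_\eta-U_\eta$, it now follows from \eqref{eq:range} that $\omega_E=o(\eta)$. By Lemma \ref{lem:est}, $|\omega(w,e)|=o(\eta)$ uniformly in $e\in E$. But $E$ contains a ball of radius $c\eta$ and $w\to v$, so $\omega(v,\cdot)=0$. This contradicts \eqref{eq:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SF}]
Assume that $\cd(K,\infty)$ holds. In cases ii) and iii), Lemma \ref{lem:blowup} at $p$ produces an element of $\mathcal M$, against Theorem \ref{thm:empty}.

In case i), the rank is lower semicontinuous and integer-valued. After moving $p$ slightly, we may therefore assume that it is a constant $r<n$ near $p$. If $X_e(p)=0$, then near $p$ we have $X_e=\sum_{i=1}^ra_iX_{u_i}$, where the $X_{u_i}$ form a frame of $\D$ and the $a_i$ are smooth functions vanishing at $p$. So $X_e$ vanishes identically in the nilpotent approximation. By Lemma \ref{lem:blowup} and Remark \ref{rmk:quotient}, we obtain a model with $P$ injective and $k=r<n$. It is bounded by Corollary \ref{cor:leb}. Hence it belongs to $\mathcal M$, which is again impossible.
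\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Such a measure would be locally doubling and would satisfy $\cd(K,\infty)$, against Theorem \ref{thm:SF} i).
\end{proof}

\section{Sub-Riemannian manifolds do not satisfy \texorpdfstring{$\cd(K,\infty)$}{CD(K,infinity)} for any measure}\label{sec:SR}

The $\cd(K,\infty)$ condition does not imply doubling in general, so a priori we cannot blow up an arbitrary measure. The next proposition removes this obstacle. Its proof uses only the inequality \eqref{eq:BM}.

\begin{prop}\label{prop:density}
Let $M$ be a complete sub-Riemannian manifold and let $\m$ be a Radon measure such that $(M,\di,\m)$ satisfies $\cd(K,\infty)$. Then $\m$ is bounded near every interior point $p$ of $\supp\m$.
\end{prop}

\begin{proof}
Let $\Omega\subset\supp\m$ be a relatively compact coordinate neighborhood of $p$. Denote by $B^{\rm eu}$ the Euclidean balls of the chart, and set
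\[
\theta(x)=\liminf_{\rho\to0}\rho^{-n}\,\m(B^{\rm eu}(x,\rho))\in[0,\infty],\qquad x\in\Omega.
\]
By the differentiation theory of Radon measures \cite[Thm.\ 2.12 and Lem.\ 2.13]{Mat}, $\theta>0$ holds $\m$-almost everywhere and $\theta<\infty$ holds $\Leb$-almost everywhere. In particular, both $\{\theta>0\}$ and $\{\theta<\infty\}$ are dense in $\Omega$. By the same results, it suffices to bound $\theta$ between two positive constants near $p$.

Let $\psi(a)=\min\{a,\sqrt a\}$, which is an increasing homeomorphism of $[0,\infty]$. We call a smooth vector field $Y$ \emph{admissible at $x$} if there are a neighborhood $\mathcal U$ of $x$ and $c,t_0>0$ such that
\begin{equation}\label{eq:adm}
\theta\big(e^{tY}(\tilde x)\big)\ge c\,\psi(\theta(\tilde x)),\qquad\forall\,\tilde x\in\mathcal U,\ t\in(0,t_0).
\end{equation}

\emph{Step 1: the values at $x\in\Omega$ of the fields admissible at $x$ span $\D_x$.} Let $y\in\mathcal S_x\cap\Omega$ with $\theta(y)>0$, and define $Y(\tilde x)=\dot\gamma_{\tilde x,y}(0)$ for $\tilde x$ near $x$. By the uniqueness in Theorem \ref{thm:smooth}, for small $t>0$ we have
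\[
z:=e^{tY}(\tilde x)=\gamma_{\tilde x,y}(s),\qquad s=1-e^{-t}\le\tfrac12.
\]
The point $\gamma_{\tilde x,\tilde y}(s)$ depends smoothly on $(\tilde x,\tilde y,s)$. So there is $L$, independent of $\tilde x$ and $t$, such that for all small $\rho$
\[
Z_s\big(B^{\rm eu}(\tilde x,\rho),B^{\rm eu}(y,\rho)\big)\subset B^{\rm eu}(z,L\rho).
\]
We apply \eqref{eq:BM}, divide by $\rho^n$ and let $\rho\to0$. This gives
\[
L^n\theta(z)\ge c\,\theta(\tilde x)^{1-s}\min\{\theta(y),1\}^s\ge c\min\{\theta(y),1\}\,\psi(\theta(\tilde x)).
\]
Hence $Y$ is admissible at $x$. The points $y$ as above are dense in the non-empty open set $\mathcal S_x\cap\Omega$. Their covectors $\lambda(x,y)$ are thus dense in a non-empty open subset of $T_x^*M$, and the vectors $Y(x)$ span $\D_x$.

\emph{Step 2: Krener's construction.} Fix a sign $\sigma\in\{-1,1\}$. By induction on $i\le n$, we find fields $Y_1,\dots,Y_i$ and $t^0\in(0,\infty)^i$ such that the map
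\[
\Phi_i(t,\tilde x)=e^{\sigma t_iY_i}\circ\dots\circ e^{\sigma t_1Y_1}(\tilde x)\in\Omega
\]
has two properties. First, $\Phi_i(\cdot,p)$ is an immersion at $t^0$. Second, for $(t,\tilde x)$ near $(t^0,p)$, the estimate \eqref{eq:adm} applies to each of the $i$ arcs, traversed in the direction of the corresponding field. Both properties persist under small changes of $t^0$.

We start from $\Phi_0(\tilde x)=\tilde x$. Suppose that $\Phi_i$ has been built and that $i<n$. Then $\Phi_i(\cdot,p)$ maps a small neighborhood of $t^0$ onto an $i$-dimensional submanifold $\mathcal N$. By the H\"ormander condition, there is $x\in\mathcal N$ with $\D_x\not\subset T_x\mathcal N$. After changing $t^0$, we may assume that $x=\Phi_i(t^0,p)$. By Step 1, there is a field $Y_{i+1}$, admissible at $x$, with $Y_{i+1}(x)\notin T_x\mathcal N$. Then $\Phi_{i+1}(\cdot,p)$ is an immersion at $(t^0,0)$. Both properties hold at $(t^0,t^0_{i+1})$ for any small $t_{i+1}^0>0$.

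\emph{Step 3: conclusion.} By the implicit function theorem, there is a non-empty open set $\mathcal W\subset\Omega$ with the following property: for every $q\in\mathcal W$ and every $\tilde x$ near $p$, we have $q=\Phi_n(t,\tilde x)$ for some $t$ near $t^0$. Applying \eqref{eq:adm} to the $n$ arcs, we obtain an increasing homeomorphism $\chi$ of $[0,\infty]$, independent of $q$ and $\tilde x$, such that
\[
\theta(\tilde x)\ge\chi(\theta(q))\quad\text{if }\sigma=-1,\qquad\qquad\theta(q)\ge\chi(\theta(\tilde x))\quad\text{if }\sigma=1.
\]
For $\sigma=-1$ we choose $q\in\mathcal W$ with $\theta(q)>0$, and get a positive lower bound for $\theta$ near $p$. For $\sigma=1$ we choose $q\in\mathcal W$ with $\theta(q)<\infty$, and get a finite upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SR}]
Assume that $\cd(K,\infty)$ holds, and let $p$ be a singular point in the interior of $\supp\m$. By Proposition \ref{prop:density}, $\m$ is bounded near $p$. The norm at $p$ is Euclidean, so this contradicts Theorem \ref{thm:SF} iii).
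\end{proof}

\begin{rmk}\label{rmk:open}
Two sub-Finsler questions remain open. The first is whether Proposition \ref{prop:density} holds for arbitrary norms, for which Theorem \ref{thm:smooth} is not available. A positive answer would extend Theorem \ref{thm:SF} to all measures of full support. The second concerns structures with a nowhere dense singular set which need more than $n$ generators, and whose norm is not as in Theorem \ref{thm:SF} iii). Proposition \ref{prop:distortion} still holds for them. However, $\Lambda_v$ is no longer injective, and the proof of Theorem \ref{thm:empty} does not apply.
\end{rmk}

\begin{thebibliography}{BMRT24}

\bibitem[Agr09]{Agr} A.~Agrachev. Any sub-Riemannian metric has points of smoothness. \emph{Dokl. Math.}, 79, 2009. arXiv:0808.4059.

\bibitem[ABB20]{ABB} A.~Agrachev, D.~Barilari, and U.~Boscain. \emph{A comprehensive introduction to sub-Riemannian geometry}. Cambridge University Press, 2020.

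\bibitem[AK00]{AK} L.~Ambrosio and B.~Kirchheim. Rectifiable sets in metric and Banach spaces. \emph{Math. Ann.}, 318:527--555, 2000.

\bibitem[ALN23]{ALN} G.~Antonelli, E.~Le Donne, and S.~Nicolussi Golo. Lipschitz Carnot--Carath\'eodory structures and their limits. \emph{J. Dyn. Control Syst.}, 29, 2023.

\bibitem[BR19]{BR} D.~Barilari and L.~Rizzi. Sub-Riemannian interpolation inequalities. \emph{Invent. Math.}, 215:977--1038, 2019.

\bibitem[Bor75]{Bor} C.~Borell. Convex set functions in $d$-space. \emph{Period. Math. Hungar.}, 6:111--136, 1975.

\bibitem[BMRT24]{BMRT} S.~Borza, M.~Magnabosco, T.~Rossi, and K.~Tashiro. Measure contraction property and curvature-dimension condition on sub-Finsler Heisenberg groups. arXiv:2402.14779, 2024.

\bibitem[Cab97]{Cab} X.~Cabr\'e. Nondivergent elliptic equations on manifolds with nonnegative curvature. \emph{Comm. Pure Appl. Math.}, 50:623--665, 1997.

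\bibitem[Han24]{Han} B.-X. Han. ABP estimate on metric measure spaces via optimal transport. arXiv:2408.10725, 2024.

\bibitem[JKO98]{JKO} R.~Jordan, D.~Kinderlehrer, and F.~Otto. The variational formulation of the Fokker--Planck equation. \emph{SIAM J. Math. Anal.}, 29:1--17, 1998.

\bibitem[Jui09]{J09} N.~Juillet. Geometric inequalities and generalized Ricci bounds in the Heisenberg group. \emph{Int. Math. Res. Not.}, (13):2347--2373, 2009.

\bibitem[Jui21]{J21} N.~Juillet. Sub-Riemannian structures do not satisfy Riemannian Brunn--Minkowski inequalities. \emph{Rev. Mat. Iberoam.}, 37:177--188, 2021.

\bibitem[Kre74]{Kre} A.~J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM J. Control}, 12:43--52, 1974.

\bibitem[LV09]{LV} J.~Lott and C.~Villani. Ricci curvature for metric-measure spaces via optimal transport. \emph{Ann. of Math.}, 169:903--991, 2009.

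\bibitem[MR23a]{MR23} M.~Magnabosco and T.~Rossi. Almost-Riemannian manifolds do not satisfy the curvature-dimension condition. \emph{Calc. Var. Partial Differential Equations}, 62, 2023. arXiv:2202.08775.

\bibitem[MR23b]{MRsF} M.~Magnabosco and T.~Rossi. Failure of the curvature-dimension condition in sub-Finsler manifolds. arXiv:2307.01820, 2023.

\bibitem[MR24]{MRrev} M.~Magnabosco and T.~Rossi. A review of the tangent space in sub-Finsler geometry and applications to the failure of the $\cd$ condition. arXiv:2404.16460, 2024.

\bibitem[MR26]{MR26} M.~Magnabosco and T.~Rossi. Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition. arXiv:2612.07494, 2026.

\bibitem[Mat95]{Mat} P.~Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem[NP25]{NP} D.~Navarro and J.~Pan. Universal non-CD of sub-Riemannian manifolds. arXiv:2507.00471, 2025.

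\bibitem[PW22]{PW} J.~Pan and G.~Wei. Examples of Ricci limit spaces with non-integer Hausdorff dimension. \emph{Geom. Funct. Anal.}, 32:676--685, 2022.

\bibitem[Pan89]{Pan} P.~Pansu. M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un. \emph{Ann. of Math.}, 129:1--60, 1989.

\bibitem[RS23]{RS} L.~Rizzi and G.~Stefani. Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries. \emph{J. Funct. Anal.}, 285, 2023. arXiv:2301.00735.

\bibitem[Stu06a]{S1} K.-T. Sturm. On the geometry of metric measure spaces. I. \emph{Acta Math.}, 196:65--131, 2006.

\bibitem[Stu06b]{S2} K.-T. Sturm. On the geometry of metric measure spaces. II. \emph{Acta Math.}, 196:133--177, 2006.

\bibitem[Vil09]{Vil} C.~Villani. \emph{Optimal transport, old and new}. Springer, 2009.

\end{thebibliography}

\end{document}
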